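\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\iso}{iso}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\T}{^{\top}}

\begin{document}

\title[Degree-similarity and the Cyclomatic Number]{Degree-similar Graphs of Cyclomatic Number at Most Two are Isomorphic}
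\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C50}
\keywords{Degree-similar graph; cyclomatic number; bicyclic graph; tricyclic graph; graph isomorphism}

\begin{abstract}
Two graphs are called degree-similar when one invertible matrix conjugates both the adjacency matrix and the degree matrix of the first to those of the second.
Trees and unicyclic graphs are known to be determined by this relation.
We prove that so is every graph of cyclomatic number at most two, connected or not, and that this fails for each larger cyclomatic number.
We also find all tricyclic exceptions: they form two explicit families, and each of them has exactly one mate.
The largest degree-similarity class of connected graphs of cyclomatic number $c$ has size $c^{\Theta(c)}$.
The main tool is a criterion for degree-similarity in terms of matrices of order at most $2c-2$.
\end{abstract}

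\maketitle

\section{Introduction}

Graphs in this paper are finite and simple, apart from the kernels defined below.
We write $A(G)$ for the adjacency matrix of a graph $G$ and $D(G)$ for its diagonal matrix of degrees.
In the terminology of Godsil and Sun \cite{GS}, the graphs $G$ and $G'$ are \emph{degree-similar} if some invertible complex matrix $M$ satisfies
\[
A(G)M=MA(G'),\quad D(G)M=MD(G').
\]
A \emph{mate} of $G$ is a graph that is degree-similar but not isomorphic to $G$.
The \emph{cyclomatic number} $c(G)$ is $|E(G)|-|V(G)|$ plus the number of components.
Degree-similar graphs have the same number of components and the same cyclomatic number, since their Laplacians are similar.
A connected graph with $c(G)=1,2,3$ is \emph{unicyclic}, \emph{bicyclic}, \emph{tricyclic}, respectively.

Mates do exist. Wang, Li, Lu, and Xu \cite{WLLX} obtained them from Godsil--McKay switching \cite{GM}, and more constructions are given in \cite{GS,FXZW,CD}.
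A pair of cyclomatic number five, built on a subdivided $K_4$, appears in \cite[Proposition 7.3]{Trunc}.
In the other direction, the leaf-peeling argument of McKay \cite{McKay} shows that a tree has no mate \cite{GS}; Lu and Li \cite{LL} carry out this argument for forests.
Godsil and Sun asked about unicyclic graphs.
After partial results of Fan, Xing, Zhang, and Wang \cite{FXZW}, Zhang and Fan \cite{ZF} proved that no unicyclic graph has a mate.
Cavaleri and Donno \cite{CD} then extended degree-similarity to signed graphs, and left open whether two degree-similar unicyclic signed graphs must be switching isomorphic.

These results lead to the following question.

\begin{problem}
For which $c$ does some graph of cyclomatic number $c$ have a mate? What are the examples for the least such $c$?
\end{problem}

Our first theorem gives the exact range. It contains the theorem of Zhang and Fan, and it does not assume connectivity.

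\begin{theorem}\label{thm:main}
If $c(G)\le 2$, then every graph degree-similar to $G$ is isomorphic to $G$.
For every $c\ge3$, some connected graph of cyclomatic number $c$ has a mate.
\end{theorem}

The disconnected case also answers the question of Cavaleri and Donno; see Corollary~\ref{cor:signed}.

To describe the tricyclic examples we need some terminology.
The \emph{core} of $G$ is obtained by discarding the tree components and then repeatedly deleting vertices of degree one.
The \emph{color} of a core vertex is the isomorphism class of the rooted tree hanging at it.
Let $G$ be connected with $c(G)\ge2$.
A \emph{branch vertex} is a vertex of degree at least three in the core.
The branch vertices cut the core into paths and cycles, called \emph{threads}, which are the edges and loops of a multigraph, the \emph{kernel}.
The \emph{word} of a directed thread is the sequence, possibly empty, of the colors of its interior vertices.
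The reverse of a word $v$ is denoted by $\bar v$.
Two words are \emph{siblings} if they are $vT\bar v$ and $vR\bar v$ for a word $v$ and two different colors $T,R$.

\begin{theorem}\label{thm:tri}
A tricyclic graph has a mate if and only if it has four branch vertices, all of the same color, which can be numbered $1,2,3,4$ so that one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=2.6em]
\item The kernel is $K_4$, and any two disjoint threads have sibling words.
\item There are directed threads $1\to1$, $2\to3$, $3\to4$, $4\to2$ with one common word, and the two remaining threads $12$ and $34$ have sibling words.
\end{enumerate}
In either case the mate is unique up to isomorphism. It is obtained by exchanging the sibling words on the threads $12$ and $34$.
\end{theorem}

Let $f(c)$ be the largest number of pairwise non-isomorphic, pairwise degree-similar connected graphs of cyclomatic number $c$.
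Thus $f(0)=f(1)=f(2)=1$ and $f(3)=2$.
Although the order of the graphs is unrestricted, $f(c)$ is always finite.

\begin{theorem}\label{thm:count}
We have $f(c)\le(2c)^{6c}$ for $c\ge2$, and $f(c)\ge c^{(1/2-o(1))c}$ as $c\to\infty$.
\end{theorem}

The proofs begin with leaf-peeling, as in \cite{McKay,ZF}.
The new step is to eliminate the threads as well, and to determine exactly what information about them survives.
This leaves a simultaneous similarity of matrices indexed by the branch vertices.
A core consisting of two disjoint cycles has no branch vertices and needs a separate argument.

Section~\ref{sec:reduction} contains the reduction to the branch vertices and an example.
Theorems~\ref{thm:main}, \ref{thm:tri}, and \ref{thm:count} are proved in Sections~\ref{sec:two}, \ref{sec:three}, and \ref{sec:large}, respectively.
The last section also shows that a cactus can have a mate.

\section{Reduction to the branch vertices}\label{sec:reduction}

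Objects attached to $G'$ carry a prime.
We write $\one$ for the all-ones vector, $J=\one\one\T$, and $\e_i$ for a standard unit vector.
For a vertex set $U$, let $\chi(U)$ be its diagonal characteristic matrix.
In a colored graph, $P_T$ is the characteristic matrix of the vertices of color $T$.

Given a real orthogonal matrix $Q$, a matrix $X$ is \emph{preserved} if $Q\T XQ=X'$, and a vector $y$ is \emph{preserved} if $Q\T y=y'$.
Sums and products of preserved objects are preserved.
If a diagonal matrix is preserved, then by interpolation so are the characteristic matrices of its level sets, and $Q$ splits into corresponding blocks.
Two colored graphs are \emph{similar} if some $Q$ preserves $A$, $D$, and every $P_T$.

We use the following form of the Specht--Wiegmann theorem \cite{Wieg}; see also \cite[Section 3]{CD}.

\begin{lemma}\label{lem:specht}
For two families $(X_1,\dots,X_m)$ and $(X'_1,\dots,X'_m)$ of real symmetric matrices of the same order, the following are equivalent: they are simultaneously similar over $\mathbb C$; they are simultaneously similar through a real orthogonal matrix; every non-commutative monomial has the same trace on both families.
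\end{lemma}

\subsection{Removing the trees}
The next lemma is the leaf-peeling of \cite{McKay,ZF,LL}, in the form that we need.

\begin{lemma}\label{lem:peel}
Degree-similar graphs have the same tree components, up to isomorphism, and similar colored cores.
Conversely, two graphs without tree components whose colored cores are similar are degree-similar.
\end{lemma}

\begin{proof}
We delete leaves in rounds, and color each remaining vertex by the rooted tree removed below it so far.
Initially the two colored graphs are similar by Lemma~\ref{lem:specht}.
Suppose that they are similar through $Q$ at the start of a round.
Let $E$ be the characteristic matrix of the vertices of degree one, and let $L$ be the set of those whose neighbor has larger degree.
Then $\chi(L)=E-(EAE)^2$ is preserved.
So is $K_T=A\chi(L)P_TA$, which is diagonal and counts the neighbors of color $T$ in $L$.

Delete $L$. The new color of a vertex is determined by its old color and its entries in the matrices $K_T$, and the new degrees are given by $D-\sum_TK_T$.
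Hence the block of $Q$ outside $L$ is a similarity of the new colored graphs.

When $L$ is empty, every tree component has shrunk to a vertex or an edge, and the rest is the core.
These three parts are separated by $D$, so the cores are similar.
The traces of $P_T$ on the isolated vertices and of $P_TAP_RA$ on the isolated edges show that the tree components agree.

Conversely, a similarity of the colored cores has the form $\bigoplus_TQ_T$.
Then $\bigoplus_TQ_T\otimes I_{|V(T)|}$ preserves the adjacency and degree matrices of the whole graphs.
\end{proof}

\subsection{Removing the threads}
Call $vT\bar v$ a \emph{child} of the word $v$, and write $u\succ w$ if $u$ is a proper descendant of $w$.
A word has a parent, necessarily unique, exactly when it is a palindrome of odd length.
All other words, including the empty word $\emptyset$, are called \emph{basic}.
For each word $u$ there is exactly one basic word $w$ with $u\succeq w$.

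Let $G$ be connected with $c(G)\ge2$, and let $B$ be its set of branch vertices.
Every thread, including a loop, has two directions.
Let $N_w$ be the $B\times B$ matrix whose $(i,j)$-entry is the number of directed threads from $i$ to $j$ with word $w$. Put
\[
d_w=N_w\one,\quad \Delta_w=\diag(d_w),\quad S_w=\sum_{u\succeq w}\Delta_u,\quad Y_w=N_w+S_w .
\]
Only finitely many of these are nonzero.
The sum of the $S_w$ over all basic $w$ is the degree matrix of the core, restricted to $B$.
The core degrees satisfy
\begin{equation}\label{eq:degsum}
\sum_{i\in B}(\deg i-2)=2c(G)-2 .
\end{equation}

\begin{proposition}\label{prop:criterion}
Two connected graphs $G,G'$ of cyclomatic number at least two are degree-similar if and only if some orthogonal matrix $Q$, indexed by $B\times B'$, preserves
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item the vector $\one$ and the restriction of every $P_T$ to the branch vertices;
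\item the matrix $Y_w$ for every word $w$, and the matrix $S_w$ for every basic word $w$.
\end{enumerate}
Such a matrix $Q$ preserves every $d_w$, and the two kernels have the same number of threads, and of loops, with each word.
If $Q$ is a permutation matrix, then $G\cong G'$.
\end{proposition}

\begin{proof}
For a nonempty word $x$, let $\Theta_x(i,j)$ be the number of walks in the core from $i\in B$ to $j\in B$ whose interior avoids $B$ and reads $x$.
(These matrices are a discrete analogue of the $M$-function of a metric graph; compare \cite{KM}.)
View a nonempty word $w$ as a colored path.
Let $r_w(x)$ and $t_w(x)$ count the walks in this path that read $x$, start at the first vertex, and end at the first and at the last vertex, respectively. Put $r_\emptyset=0$. Then
\[
\Theta_x=\sum_{w\ne\emptyset}\bigl(r_w(x)\Delta_w+t_w(x)N_w\bigr).
\]
Let $w$ be a child of $v$.
A walk counted by $r_w$ either avoids the middle vertex or can be reflected after its last visit there. Hence $r_w=r_v+t_w$.
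Repeated use of this identity gives
\begin{equation}\label{eq:theta}
\Theta_x=\sum_{w\ne\emptyset\text{ basic}}\bigl(r_w(x)S_w+t_w(x)N_w\bigr)+\sum_{w\text{ not basic}}t_w(x)Y_w .
\end{equation}

We claim that the coefficient functions in \eqref{eq:theta} are linearly independent.
Let $w^-$ be $w$ without its last letter.
The function $r_w-r_{w^-}$ has a unique shortest word in its support, namely the odd palindrome $w\overline{w^-}$.
The unique shortest word in the support of $t_w$ is $w$.
These words are all distinct if we take $t_w$ only for basic $w$.
So the functions $r_w$ ($w\neq\emptyset$) and $t_w$ ($w\ne\emptyset$ basic) are independent.
Replacing $r_w$ by $t_w=r_w-r_v$ for each child $w$ is a unitriangular change, and the claim follows.

Suppose that $G$ and $G'$ are degree-similar.
By Lemma~\ref{lem:peel}, their colored cores are similar.
The similarity preserves the null space of $D-A$, so after a change of sign it preserves $\one$.
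It also preserves $\chi(B)$.
Its block $Q$ on the branch vertices therefore satisfies (i), and preserves $N_\emptyset$, the core degrees, and every $\Theta_x$.
By the claim, $Q$ preserves all the matrices on the right of \eqref{eq:theta}.
Subtracting the other basic $S_w$ from the degree matrix shows that it preserves $S_\emptyset$. This proves (ii).

Now let $Q$ satisfy (i) and (ii).
Since $Y_w\one=2d_w+\sum_{u\succ w}d_u$, downward induction on the length of $w$ shows that every $d_w$ is preserved.
Hence $\one\T d_w$ and $\tr N_w=\tr Y_w-\sum_{u\succeq w}\one\T d_u$ agree in the two graphs, which gives the numbers of threads and loops.
If $Q$ is a permutation matrix, then it also preserves every $\Delta_w$, and hence every $N_w$. So the colored cores are isomorphic and $G\cong G'$.

Finally, the trace of a monomial in the matrices $A,D,P_T$ of the core is a weighted count of closed walks.
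The walks avoiding $B$ contribute an amount that depends only on the number of threads with each word.
The other walks split at their visits to $B$.
They contribute a fixed linear combination of traces of products of the matrices $\Theta_x$, $N_\emptyset$, and the restrictions of $D$ and $P_T$ to $B$, all of which are preserved.
By Lemmas~\ref{lem:specht} and \ref{lem:peel}, $G$ and $G'$ are degree-similar.
\end{proof}

\begin{corollary}\label{cor:two}
Let $G$ be connected with $c(G)\ge2$.
If no three branch vertices have both the same color and the same core degree, then $G$ has no mate.
In particular, no bicyclic graph has a mate.
\end{corollary}

\begin{proof}
The matrix $Q$ splits into orthogonal blocks of order at most two, each fixing $\one$.
Such a block is a permutation matrix.
By \eqref{eq:degsum}, a bicyclic graph has at most two branch vertices.
\end{proof}

\subsection{An example}\label{sec:example}
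The following pair comes from Godsil--McKay switching on four vertices, as in \cite{WLLX,GS,Trunc}.
Subdivide each edge of $K_4$ once.
To obtain $G$, attach a leaf at the midpoints of $12,13,14$. To obtain $G'$, attach a leaf at the midpoints of $34,24,23$.
These are tricyclic graphs on $13$ vertices.
They are not isomorphic, because the marked edges form a star in $G$ and a triangle in $G'$.

The orthogonal matrix $Q=\frac12J-I$ of order four sends $\e_i+\e_j$ to $\one-\e_i-\e_j$.
Match each midpoint of $G$, together with its leaf if it has one, with the midpoint of the opposite edge in $G'$.
Then $Q\oplus I$ preserves $A$ and $D$.
This remains true, and the graphs remain non-isomorphic, if we attach $c-3$ triangles at the midpoint of $12$ in $G$ and at the midpoint of $34$ in $G'$.
Thus there are connected mates of every cyclomatic number $c\ge3$.

\section{Graphs of cyclomatic number at most two}\label{sec:two}

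It remains to treat cores that are unions of cycles.
For a colored cycle $C$ and a nonempty word $w$, let $F_C(w)$ be the number of choices of a starting vertex and a direction from which one reads $w$ by going around $C$.
A colored cycle is \emph{primitive} if no nontrivial rotation preserves it.
For a word $w=aMb$ with first and last letters $a,b$, let $[w]$ be the colored cycle $aMb\bar M$.
Let $\iso(U,C)$ be the number of color-preserving isomorphisms from $U$ to $C$.
The \emph{content} of a word or cycle is its multiset of colors.

\begin{lemma}\label{lem:words}
Let $C,C'$ be colored cycles of length $2k$, and put $F=F_C-F_{C'}$. Suppose that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.6em]
\item $F(w)=0$ for every word $w$ with at most $k$ letters;
\item for every primitive colored cycle $U$ of length $2k$, the difference $\iso(U,C)-\iso(U,C')$ equals $F(w)$ if $U\cong[w]$, and is zero if $U$ is not of this form.
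\end{enumerate}
Then $C\cong C'$.
\end{lemma}

\begin{proof}
Suppose that $C\not\cong C'$.
If $C$ has a period $p\le k$ dividing $2k$, then all $p$-letter words read in $C$ have the same content.
By (i) the same holds in $C'$, so $C'$ has period $p$. The two cycles share a $p$-letter word, so they are isomorphic.
Hence $C$, and likewise $C'$, is primitive.

Taking $U=C$ in (ii), we get $C=[aMb]$ with $F(aMb)>0$.
Since $\sum_TF(aMT)=F(aM)=0$, there is a color $b^*\ne b$ with $F(aMb^*)<0$.
If $U_1=[aMb^*]$ were primitive, then (ii) would give $U_1\cong C'$.
This is impossible, since $C'$ has the content of $C$ by (i).
So $U_1$ is not primitive.
In the same way, $U_2=[a^*Mb]$ is not primitive for some $a^*\ne a$.

Regard the colors as linearly independent real vectors.
For a cyclic word $X=X_0\cdots X_{n-1}$, put $\widehat X(j)=\sum_hX_h\exp(2\pi\mathrm{i}jh/n)$.
If $X$ has length $2k$ and is not primitive, then $\widehat X(1)=0$; moreover $\widehat X(2)=0$ unless $X$ has period $k$.
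The difference $U_1-U_2$ is $a-a^*$ at position $0$, is $b^*-b$ at position $k$, and vanishes elsewhere.
Its first Fourier coefficient is zero, so $a^*=b$ and $b^*=a$.
Its second coefficient is then $2(a-b)\ne0$.
Hence $U_1$ or $U_2$ has period $k$, and $M=\bar M$.

Thus $C=aMbM$ with $a\ne b$ and $M$ a palindrome. By symmetry, $C'=a'M'b'M'$ has the same form.
The $k$-letter words read in $C$ are the cyclic shifts of $aM$ and of $bM$.
By (i), we may assume that $a'M'$ is a shift of $aM$ and that $b'M'$ is a shift of $bM$.
Comparing contents gives $a'=a$ and $b'=b$.

Let $\xi,\eta,\xi',\eta'$ be the first Fourier coefficients of the cyclic words $aM,bM,aM',bM'$ of length $k$.
They are real vectors, because $M$ and $M'$ are palindromes.
A shift multiplies such a coefficient by a root of unity, so $\xi'=\pm\xi$ and $\eta'=\pm\eta$.
Since $\xi'-\eta'=\xi-\eta=a-b\ne0$, it follows that $\xi'=\xi$ and $\eta'=\eta$.
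One of $\xi,\eta$ is nonzero, so the corresponding shift is trivial.
Hence $M'=M$, a contradiction.
\end{proof}

The first step of the next proof is a version of Howard's reconstruction of a periodic coloring from a simple random walk; see \cite{ML}.

\begin{lemma}\label{lem:cycles}
If two disjoint unions $C_1\cup C_2$ and $C_1'\cup C_2'$ of colored cycles are similar, then they are isomorphic.
\end{lemma}

\begin{proof}
The spectrum of $A$ determines the two lengths.
A colored cycle $C$ lifts to a periodic coloring of $\Z$. This coloring, up to translation and reflection, is called the \emph{pattern} of $C$.
The function $\varphi_C=F_C/|C|$ depends only on the pattern, and its values on the words of any given length add up to $2$.
Two patterns with a common period $g$ that share a $g$-letter word are equal.

For $0\le\theta\le\pi$, let $E_\theta$ be the spectral projection of $A$ for the value $2\cos\theta$.
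On a cycle of length $r$ it vanishes unless $r\theta\in2\pi\Z$. In that case its entries are $\cos((i-j)\theta)/r$, times a positive factor depending only on $\theta$.
For $w=T_0\cdots T_k$, the trace of $P_{T_0}AP_{T_1}\cdots AP_{T_k}E_\theta$ is therefore, up to a positive factor depending only on $k$ and $\theta$,
\begin{equation}\label{eq:twist}
\sum_{C:\ |C|\theta\in2\pi\Z}\Bigl(\cos(k\theta)\varphi_C(w)+\sum_{v\text{ shorter than }w}\lambda_v\varphi_C(v)\Bigr),
\end{equation}
where $\lambda_v$ depends only on $v,w,\theta$.
Indeed, group the walks reading $w$ by their sequence of steps $\pm1$.
The two constant sequences give the first term, and any other sequence covers an interval of $\Z$ with at most $k$ points.
The value of \eqref{eq:twist} is the same for the two unions.

Taking $\theta=0$ and using induction on $k$, we obtain $\varphi_{C_1}+\varphi_{C_2}=\varphi_{C'_1}+\varphi_{C'_2}$.
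Long words distinguish different patterns, so we may assume that $C_i$ and $C_i'$ have the same pattern, with function $\varphi_i$.
If the unions are not isomorphic, then the two patterns differ, and we may assume that
\[
|C_1|=|C_2'|=r<s=|C_2|=|C_1'|.
\]
Let $k+1$ be the least length of a word on which $\varphi_1\ne\varphi_2$.
Both patterns have period $\gcd(r,s)$, so $k<\gcd(r,s)\le s/2$.
By \eqref{eq:twist}, $\cos(k\theta)=0$ whenever $s\theta\in2\pi\Z$ and $r\theta\notin2\pi\Z$.
The choice $\theta=2\pi/s$ gives $s=4k$.
For $\theta=4\pi/s$ we have $\cos(k\theta)=-1$, so $s$ divides $2r$.
Thus $r=2k$ and $s=4k$.

The cycles $C=C_1$ and $C'=C_2'$ satisfy condition (i) of Lemma~\ref{lem:words}, and $C_1'$ and $C_2$ are their double covers.
Let $U$ be a colored cycle of length $2k$, read from a fixed vertex in a fixed direction.
Let $Z_C$ be the number of closed walks in $C$ that read $U$ and have winding number zero.
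The total number of closed walks reading $U$ is $Z_C+\iso(U,C)$ in $C$, and $2Z_C$ in its double cover.
The number of closed walks reading $U$ is a trace, so it is the same in the two unions. Therefore
\[
\iso(U,C)-\iso(U,C')=Z_C-Z_{C'}.
\]
By (i), the walks covering at most $k$ points of $\Z$ cancel on the right.
The remaining walks consist, cyclically, of $k$ steps forward and $k$ steps back.
They contribute $F_C(w)-F_{C'}(w)$ for each reflection of $U$ through two vertices, where $w$ is the half of $U$ between these vertices.
A primitive cycle has at most one reflection, so condition (ii) holds.
By Lemma~\ref{lem:words}, $C\cong C'$, although their patterns differ. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second assertion was shown in Section~\ref{sec:example}.
Let $c(G)\le2$ and let $G'$ be degree-similar to $G$.
By Lemma~\ref{lem:peel}, we may discard the tree components, and the colored cores are similar.
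Both cores are then empty, single cycles, unions of two cycles, or bicyclic.
The last case is Corollary~\ref{cor:two}, and the case of two cycles is Lemma~\ref{lem:cycles}.
The case of one cycle, due to Zhang and Fan \cite{ZF}, follows by applying Lemma~\ref{lem:cycles} to two copies of each core.
\end{proof}

For signed graphs, degree-similarity is defined by the signed adjacency matrix and the usual degree matrix \cite{CD}.

\begin{corollary}\label{cor:signed}
Two degree-similar unicyclic signed graphs are switching isomorphic.
\end{corollary}

\begin{proof}
Let $\Gamma_1,\Gamma_2$ be the signed graphs and $G_1,G_2$ their underlying graphs.
A connected signed graph is balanced exactly when $D-A$ is singular, so both are balanced or both are unbalanced.
A unicyclic graph has one switching class of each kind, so it suffices to prove $G_1\cong G_2$.
In the balanced case this follows from Theorem~\ref{thm:main}.
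Otherwise the double cover $\widetilde G_i$ defined by $\Gamma_i$ is unicyclic, and its pair $(A,D)$ is similar to the direct sum of the pairs of $G_i$ and $\Gamma_i$.
Hence $\widetilde G_1\cup G_2$ and $\widetilde G_2\cup G_1$ are degree-similar graphs of cyclomatic number two.
They are isomorphic, and so are their smaller components.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:main} it is not enough that each component be unicyclic.
Fix a color $T$. Let $C_{ab}$ be the colored $4$-cycle $aTbT$, and let $\widetilde C_{ab}$ be its double cover of length $8$.
Splitting by the half-turn shows that the matrices of $\widetilde C_{ab}$ are the direct sum of those of $C_{ab}$ and of two edges of weight $\sqrt2$, colored $aT$ and $bT$.
So for $a\ne b$, the unions $2\widetilde C_{ab}\cup C_{aa}\cup C_{bb}$ and $\widetilde C_{aa}\cup\widetilde C_{bb}\cup2C_{ab}$ are similar but not isomorphic.
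\end{remark}

\section{Tricyclic graphs}\label{sec:three}

Let $G$ and $G'$ be degree-similar tricyclic graphs, and let $Q$ be as in Proposition~\ref{prop:criterion}.
By \eqref{eq:degsum} and Corollary~\ref{cor:two}, we may assume that both kernels are cubic, with vertex set $\{1,2,3,4\}$.
Call a vertex $i$ \emph{pinned} if $Q\T\e_i=\e_j$ for some $j$.
As in Corollary~\ref{cor:two}, a level set of size at most two of a preserved diagonal matrix consists of pinned vertices, and $Q$ is a permutation matrix as soon as two vertices are pinned.

\begin{lemma}\label{lem:pinned}
If some vertex is pinned, then $G\cong G'$.
\end{lemma}

\begin{proof}
Number the vertices so that $Q=Q_0\oplus(1)$.
We may assume that none of $1,2,3$ is pinned, so these three vertices have the same color.
Moreover, $Q_0$ cannot preserve a nonnegative integer vector of sum $1$ or $2$.
Such a vector is $\e_i$, $2\e_i$, or $\one-\e_i$, and its counterpart in $G'$ has the same sum and norm, hence the same form.

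The vector $y_w=(N_w(i,4))_{i\le3}$ is part of the last column of $Y_w$, so it is preserved.
The entries of all the $y_w$ add up to $1$ or $3$.
Hence exactly one of them, say $y=y_{w_0}$, is nonzero, and it has sum $3$.
Since the kernels are connected, we may number the vertices so that $y=y'$ is $(1,1,1)$ or $(2,1,0)$.

Let $H$ be the kernel with the vertex $4$ deleted. It has three threads and degree vector $3\cdot\one-y$.
Let $h_w$ count, at each vertex, the outgoing directed threads of $H$ with word $w$.
This is the restriction of $d_w$ minus $y_w$, so it is preserved, and its sum is not $1$ or $2$.
Thus a palindrome occurring in $H$ occurs on at least two threads, and any other word occurring in $H$ occurs on all three.
So all threads of $H$ and $H'$ carry one word $w$, up to reversal.

A multigraph with degrees $(2,2,2)$ is a triangle, a digon with a loop, or three loops.
A multigraph with degrees $(1,2,3)$ has the edges $13,23,23$, or $12,23,33$, or $13,22,33$.
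Since $H$ and $H'$ have equally many loops, we may assume that $H=H'$.
This finishes the proof if $w$ is a palindrome.

Otherwise $w$ and $\bar w$ are distinct basic words, and we may assume that $w_0\not\succeq w$.
Then $S_w$ restricts to $\diag(h_w)$ on $\{1,2,3\}$, and this restriction must be scalar. Hence $h_w=h'_w=\one$.
So if the threads are directed to read $w$, every vertex has out-degree one.
This determines the directions up to reversing cycles.
Reversing a loop or a digon changes nothing.
A triangle occurs only when $y=\one$, and it is reversed by a transposition.
\end{proof}

From now on, suppose that $G\not\cong G'$, so that no vertex is pinned.
Every preserved diagonal matrix is then scalar.
In particular, all branch vertices have the same color, and $S_w$ is scalar for every basic $w$.

\begin{lemma}\label{lem:perm}
If a thread has a word $w\ne\bar w$, then $N_w$ is a permutation matrix. The other two threads form a perfect matching, and their words are palindromes.
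\end{lemma}

\begin{proof}
The scalar matrices $S_w$ and $S_{\bar w}$ are nonzero, and their sum is at most $3I$.
So we may assume that $S_{\bar w}=I$.
Every column of $N_w$ then has sum at most one, whence $N_wN_w\T=\Delta_w$, and likewise in $G'$.
Since $N_w=Y_w-S_w$ is preserved, $\Delta_w$ is a nonzero scalar matrix.
Therefore $N_w$ is a permutation matrix, and it accounts for four of the six threads.
The rest follows.
\end{proof}

We now regard words as commuting indeterminates, and identify $w$ with $\bar w$ for the word of Lemma~\ref{lem:perm}, if there is one.
Each thread $\tau$ is \emph{labelled} by its word $x_\tau$.
It suffices to compare the labelled kernels.
Indeed, the directions in Lemma~\ref{lem:perm} are determined up to reversing cycles of the permutation, and a cycle of length three or four is reversed by a renumbering that fixes both threads of the matching.

Let $w^\circ$ be the sum of the proper ancestors of $w$. For a thread $\tau$ with ends $i,j$, put $\bv_\tau=\e_i+\e_j$.
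The following objects are preserved:
\begin{gather*}
d=\sum_ww\,d_w=\sum_\tau x_\tau\bv_\tau,\qquad
d^\circ=\sum_ww^\circ d_w=\sum_\tau x_\tau^\circ\bv_\tau,\\
Y=\sum_ww\,Y_w=\sum_\tau x_\tau\bv_\tau\bv_\tau\T+\diag(d^\circ).
\end{gather*}
The multiset of labels on loops is the same in $G$ and $G'$, and so is the multiset of labels on the other threads.
Expand $|d|^2$ and $\tr Y^2-|d+d^\circ|^2$, and omit the terms that depend only on these multisets.
We find that $G$ and $G'$ have the same polynomials
\begin{equation}\label{eq:quad}
\Phi=\sum pq+2\sum lb-\sum gh,\qquad \Psi=\sum pq+\sum l(b+b^\circ).
\end{equation}
Here $\{p,q\}$ runs over the labels of parallel pairs of threads, $(l,b)$ over the labels of a loop and its adjacent thread, and $\{g,h\}$ over the labels of disjoint pairs of non-loop threads.

We also need a cubic invariant. Put
\[
f_1=\tfrac12(1,1,-1,-1)\T,\quad f_2=\tfrac12(1,-1,1,-1)\T,\quad f_3=\tfrac12(1,-1,-1,1)\T .
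\]
Let $\delta_k=f_k\T d$ and $\delta=\sum_k\delta_kf_k$. This is the component of $d$ orthogonal to $\one$, so it is preserved.
Let $z$ be $d^\circ$ plus $4l\e_i$ for each loop with label $l$ at a vertex $i$, and put $z_k=f_k\T z$.
Let $m_k$ be the sum of the labels of the threads with $\bv_\tau=\frac12\one\pm f_k$. Then
\begin{equation}\label{eq:cubic}
\delta\T Y\delta=\sum_{k=1}^3\bigl(m_k+\tfrac14\one\T z\bigr)\delta_k^2+z_1\delta_2\delta_3+\delta_1z_2\delta_3+\delta_1\delta_2z_3 ,
\end{equation}
and this polynomial is the same for $G$ and $G'$.

\begin{lemma}\label{lem:cases}
The graph $G$ satisfies \textup{(I)} or \textup{(II)} of Theorem~\ref{thm:tri}, and $G'$ is isomorphic to the graph obtained by the exchange described there.
\end{lemma}

\begin{proof}
There are five connected cubic multigraphs on four vertices: $K_4$, a $4$-cycle with two opposite edges doubled, and one each with one, two, and three loops.
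The number of loops and the vanishing of $\Psi$ distinguish them, so $G$ and $G'$ have the same kernel.

\smallskip
\textbf{Case 1: the $4$-cycle with two doubled edges.}
The polynomial $\Psi$ determines the pairs of labels on the two digons, and hence the remaining two labels.
All placements of these data are isomorphic, a contradiction.

\smallskip
\textbf{Case 2: $K_4$.}
Let $p_k$ label the thread $\{1,k+1\}$ and let $q_k$ label the opposite thread.
Since $\Phi=-\sum p_kq_k$, the three pairs $\{p_k,q_k\}$ are the same in $G'$.
By renumbering the vertices, we can permute the pairs arbitrarily and exchange the members of any two pairs.
As $G\not\cong G'$, we have $p_k\ne q_k$ for all $k$, and $G'$ arises by exchanging the members of one pair, or equivalently of all three.
In particular, Lemma~\ref{lem:perm} shows that all labels are palindromes.

Exchanging all three pairs changes the signs of $\delta_k=p_k-q_k$ and $z_k=p_k^\circ-q_k^\circ$.
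So \eqref{eq:cubic} gives $\sum_kz_k/\delta_k=0$.
Proportional forms $\delta_k$ give equal terms in this sum, and therefore $\delta_k$ divides $z_k$ for each $k$.
A longest one of the words $p_k,q_k$ does not occur in $z_k$, so $z_k=0$. Thus $p_k^\circ=q_k^\circ$.

For basic $w$, the matrix $S_w$ is scalar. So the threads with labels $\succeq w$ form a regular subgraph of $K_4$, which is a union of perfect matchings.
Hence $p_k$ and $q_k$ descend from the same basic word, and they are siblings. This is (I).

\smallskip
\textbf{Case 3: one loop.}
Let $l$ label the loop at $1$, let $b,s,t$ label $12,23,24$, and let $p,q$ label the two threads $34$.
We have $l'=l$ and $\Psi=pq+l(b+b^\circ)$.
If $b'=b$, then $\{p,q\}$, and hence $\{s,t\}$, is the same in both graphs, and $G\cong G'$. So $b'\ne b$, and
\[
pq-p'q'=l\bigl((b'+b'^{\circ})-(b+b^\circ)\bigr)\ne0 .
\]
We may therefore assume that $p=p'=l$, and then $q-q'=(b'+b'^{\circ})-(b+b^\circ)$.
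Only common ancestors cancel on the right, so $b'=q$, $q'=b$, and $b^\circ=q^\circ$.
Thus $G'$ arises from $G$ by exchanging the labels $b$ and $q$.

This exchange reverses the sign of $\delta_1=b-q\neq0$, and leaves $\delta_2$, $\delta_3$, $z$, and the $m_k$ unchanged.
So \eqref{eq:cubic} gives $z_2\delta_3+\delta_2z_3=0$, that is,
\[
(2l+l^\circ-t^\circ)(l-s)+(2l+l^\circ-s^\circ)(l-t)=0 .
\]
Set the indeterminate $l$ equal to $1$ and all others equal to $0$.
The first factor in each product is then $1$ or $2$, and the second is $0$ or $1$. Hence $s=t=l$.
If $l$ is not a palindrome, the triangle is directed cyclically by Lemma~\ref{lem:perm}.
In any case, the loop and the triangle contribute a scalar matrix to every $S_w$.
Hence $b$ and $q$ descend from the same basic word, and they are siblings. This is (II).

\smallskip
\textbf{Case 4: two loops.}
Let $l_1,l_2$ label the loops at $1,4$, let $b_1,b_2$ label $12,34$, and let $p,q$ label the two threads $23$.
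We may assume that $l_i'=l_i$. Here
\[
\Phi=pq-b_1b_2+2(l_1b_1+l_2b_2).
\]
If $p'q'=pq$, then $\{b_1,b_2\}$ and $l_1b_1+l_2b_2$ are the same in both graphs, and $G\cong G'$.
So $p'q'\ne pq$.
Reduce $\Phi$ modulo $2$, and recall that the monomial $pqb_1b_2$ is the same in both graphs.
It follows that $b_1'b_2'=pq\ne b_1b_2=p'q'$.
Choose the names so that $b_1'=p$ and $b_2'=q$. Then $\Phi=\Phi'$ becomes
\[
pq+l_1b_1+l_2b_2=b_1b_2+l_1p+l_2q .
\]
Comparing monomials, we see that $b_2=l_1$ or $b_1=l_2$, and also that $q=l_1$ or $p=l_2$.
After reversing the numbering of both kernels if necessary, we have $b_2=l_1$.

Suppose first that $q=l_1$. Write $l=l_1$ and $b=b_1$.
Then $b\ne p$, and $\Psi=\Psi'$ gives $b^\circ=p^\circ$.
With $\bu=\e_1+\e_2$ and $\bv=\e_2+\e_3$, there is therefore a common symmetric matrix $X$ such that
\[
Y=X+b\,\bu\bu\T+p\,\bv\bv\T,\qquad Y'=X+p\,\bu\bu\T+b\,\bv\bv\T .
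\]
Putting $\alpha=2l^\circ+b^\circ$ and $\beta=l^\circ+2b^\circ$, we compute
\[
X\bu=(4l+\alpha,\ l+\beta,\ l,\ 0)\T,\qquad X\bv=(0,\ 2l+\beta,\ 3l+\alpha,\ l)\T .
\]
In particular $\bu\T X\bu=\bv\T X\bv$, and so
\[
\tr Y^3-\tr Y'^{\,3}=3(b-p)\bigl(|X\bu|^2-|X\bv|^2\bigr)=6l(b-p)(2l+l^\circ-b^\circ).
\]
The coefficient of $l$ in the last factor is positive. Hence the difference is nonzero, a contradiction.

Now suppose that $q\ne l_1$, so that $p=l_2$.
If $b_1=l_2$, reversing both numberings returns us to the previous situation. If $l_1=l_2$, reversing the numbering of $G'$ does so.
Hence $l_2\notin\{l_1,b_1\}$.
These conditions are unchanged if we interchange $G$ with $G'$ and reverse both numberings, so we may assume that $l_2\not\succ l_1$.
Let $\mu=1$ if $b_1\succ l_1$, let $\nu=1$ if $q\succ l_1$, and let them be $0$ otherwise.
If $b_1=l_1$, then
\[
Y_{l_1}=\begin{pmatrix}5&1\\1&1+\nu\end{pmatrix}\oplus\begin{pmatrix}1+\nu&1\\1&1\end{pmatrix},\qquad
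Y'_{l_1}=(4)\oplus\begin{pmatrix}2&2\\2&2+\nu\end{pmatrix}\oplus(\nu).
\]
Only the first of these has an eigenvalue greater than $5$, a contradiction.
If $b_1\ne l_1$, then
\[
Y_{l_1}=(4+\mu)\oplus(\mu+\nu)\oplus\begin{pmatrix}1+\nu&1\\1&1\end{pmatrix},\qquad
Y'_{l_1}=(4)\oplus\begin{pmatrix}1+\mu&1\\1&1+\mu+\nu\end{pmatrix}\oplus(\nu).
\]
In both matrices the largest eigenvalue is simple, with eigenvector $\e_1$.
Since $Q$ preserves $\one$, the vertex $1$ is pinned, again a contradiction.

\smallskip
\textbf{Case 5: three loops.}
For $i=1,2,3$, let $l_i$ label the loop at $i$ and let $b_i$ label the thread $i4$.
The labelled kernel is determined by the three arcs $l_i\to b_i$ on the set of words.
Since $\Phi=2\sum l_ib_i$, the graphs $G$ and $G'$ give orientations of the same multigraph, and the out-degrees agree.
As $G\not\cong G'$, these must be the two cyclic orientations of a triangle.

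Let $l$ be a longest of the three words.
In each graph, $l$ labels a loop at some vertex $i$ and a thread $j4$ with $j\ne i$, and no label is a proper descendant of $l$.
Hence $Y_l(d_l-\one)=4\e_i$.
So a vertex is pinned, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tri}]
Necessity and uniqueness follow from Lemmas~\ref{lem:pinned} and \ref{lem:cases}.

Conversely, let $G$ satisfy (I) or (II).
Form $G'$ by exchanging the words in all three sibling pairs in (I), and in the specified pair in (II).
In (I), this graph is isomorphic to the one obtained by exchanging a single pair.
Each sibling pair is a perfect matching, and the other four threads in (II) form a regular subgraph.
Hence $S_w$ is scalar for basic $w$, and $\sum_{u\succ w}\Delta_u$ is scalar for every $w$.
So $Y_w$ is the sum of the matrices $\bv_\tau\bv_\tau\T$ over the exchanged threads with word $w$, plus a matrix with constant row and column sums that is common to $G$ and $G'$.
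The matrix $Q=\frac12J-I$ commutes with the latter and sends $\bv_\tau$ to $\one-\bv_\tau$.
By Proposition~\ref{prop:criterion}, $G$ and $G'$ are degree-similar.

In (II), the unique bridges of the two kernels have different words.
In (I), order the colors, and select from each pair the thread with the smaller middle color.
The selected threads form a star in one graph and a triangle in the other.
Hence $G\not\cong G'$.
\end{proof}

\section{Larger cyclomatic number}\label{sec:large}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By \eqref{eq:degsum}, a kernel has at most $2c-2$ vertices and at most $3c-3$ threads.
By Proposition~\ref{prop:criterion}, all graphs in one degree-similarity class have the same multiset of colors on branch vertices and the same multiset of words on threads.
A graph in the class is thus determined by a choice of the two ends of each thread. This gives the upper bound.

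For the lower bound, let $c$ be large, and put $k=\lfloor\log c\rfloor$, $b=\lfloor c/(k-1)\rfloor$, and $m=\lfloor\sqrt b\rfloor$.
Take a path on $m$ vertices and attach $c-b(k-1)$ triangles at one end.
Given an $m\times b$ zero-one matrix $N$ with all column sums $k$, add $b$ new vertices whose neighborhoods in the path are the columns of $N$.
The result is connected, has cyclomatic number $c$, and has $n=O(b)$ vertices.

If $N_1N_1\T=N_2N_2\T$, then $N_1$ and $N_2$ have the same row sums, and $N_2=N_1R$ for an orthogonal matrix $R$.
So $I\oplus R$ shows that the two graphs are degree-similar.
The matrix $NN\T$ takes at most $(b+1)^{m^2}$ values, and an isomorphism class contains at most $n!$ of our graphs. Hence
\[
\log f(c)\ge b\log\binom mk-m^2\log(b+1)-\log n!\ge bk\log\frac mk-O(c)=\bigl(\tfrac12-o(1)\bigr)c\log c .\qedhere
\]
\end{proof}

A \emph{cactus} is a connected graph whose cycles are pairwise edge-disjoint.
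Cacti form another natural class containing the trees and the unicyclic graphs, but the theorem of Zhang and Fan does not extend to it.
The example below is an instance of Sunada's covering construction \cite{Sunada} for the Fano plane.

\begin{proposition}\label{prop:cactus}
No outerplanar tricyclic graph, and in particular no tricyclic cactus, has a mate.
There are two non-isomorphic degree-similar cacti of cyclomatic number $8$.
\end{proposition}

\begin{proof}
A graph of type (I) contains a subdivision of $K_4$.
In type (II) the word of the loop is nonempty, so the graph contains a subdivision of $K_{2,3}$.
Neither is outerplanar.

Identify $1,\dots,7$ with the nonzero vectors of $\mathbb F_2^3$ by binary expansion, and put
\[
\rho=(1\,2\,4)(3\,6\,5),\quad \sigma=(1\,3)(5\,7),\quad \sigma'=(2\,3)(6\,7).
\]
Then $\rho(i)\cdot\rho(j)=\sigma(i)\cdot\sigma'(j)=i\cdot j$.
Let $M_{ij}=1$ if $i\cdot j=0$, and $M_{ij}=0$ otherwise.
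Since $MM\T=2I+J$, the matrix $M$ is invertible. It intertwines the permutation matrices of $(\rho,\sigma)$ with those of $(\rho,\sigma')$.

To form $G$, join each $i$ to $\rho(i)$ and to $\sigma(i)$ by threads with two interior vertices.
Attach one leaf at the first interior vertex of each $\rho$-thread, and two leaves at the first interior vertex of each $\sigma$-thread.
Define $G'$ in the same way using $\sigma'$.
The vertices fall into eight sets of size seven, and $I_8\otimes M$ intertwines both $A$ and $D$.
Each graph is connected and has cyclomatic number $8$.
The cycles of its two permutations give eight edge-disjoint cycles, so it is a cactus.

An isomorphism from $G$ to $G'$ would conjugate $(\rho,\sigma)$ to $(\rho,\sigma')$.
It would fix $7$, send $\sigma(7)=5$ to $\sigma'(7)=6$, and send $\rho(5)=3$ to $\rho(6)=5$.
This is impossible, because $\sigma$ moves $3$ while $\sigma'$ fixes $5$.
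\end{proof}

\begin{remark}
Two questions remain open.
The least cyclomatic number of a cactus with a mate lies between $4$ and $8$, and we have not determined it.
Theorem~\ref{thm:count} gives the order of magnitude of $\log f(c)$, but not the leading constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CD} M. Cavaleri, A. Donno, Degree similar and net-degree similar signed graphs, arXiv:2610.13863.

\bibitem{FXZW} Y.-Z. Fan, R.-J. Xing, Y.-L. Zhang, W. Wang, Degree-similar graphs and cospectral graphs, \emph{Electron. J. Combin.} 33(2) (2026), \#P2.62.

\bibitem{GM} C. D. Godsil, B. D. McKay, Constructing cospectral graphs, \emph{Aequationes Math.} 25 (1982), 257--268.

\bibitem{GS} C. Godsil, W. Sun, Degree-similar graphs, \emph{Electron. J. Combin.} 32(4) (2025), \#P4.12.

\bibitem{KM} P. Kurasov, J. Muller, On isospectral metric graphs, arXiv:2112.04230.

\bibitem{LL} Z. Lu, P. Li, Adjacency-degree algebras and spectral determination of graphs, arXiv:2607.21494.

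\bibitem{ML} H. Matzinger, J. Lember, Reconstruction of periodic sceneries seen along a random walk, \emph{Stochastic Process. Appl.} 116 (2006), 1584--1599.

\bibitem{McKay} B. D. McKay, On the spectral characterisation of trees, \emph{Ars Combin.} 3 (1977), 219--232.

\bibitem{Trunc} Spectral determination of cycles and small subgraphs in complete truncations, preprint, arXiv:2612.41696.

\bibitem{Sunada} T. Sunada, Riemannian coverings and isospectral manifolds, \emph{Ann. of Math.} 121 (1985), 169--186.

\bibitem{WLLX} W. Wang, F. Li, H. Lu, Z. Xu, Graphs determined by their generalized characteristic polynomials, \emph{Linear Algebra Appl.} 434 (2011), 1378--1387.

\bibitem{Wieg} N. A. Wiegmann, Necessary and sufficient conditions for unitary similarity, \emph{J. Austral. Math. Soc.} 2 (1961), 122--126.

\bibitem{ZF} Y.-L. Zhang, Y.-Z. Fan, Degree-similar unicyclic graphs are isomorphic, arXiv:2607.16737.

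\end{thebibliography}

\end{document}
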